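\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\kk}{\Bbbk}
\newcommand{\V}{\mathfrak{V}}
\newcommand{\U}{\mathfrak{U}}
\DeclareMathOperator{\GL}{GL}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}
\title{Identities in a bounded number of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a variety $\V$ of nonassociative algebras, let $\V^{(n)}$ consist of the algebras whose $n$-generated subalgebras lie in $\V$. We show that, for every $n$ and over every field, $\V^{(n)}$ need not have a finite basis of identities when $\V$ has one. It has none whenever $\V$ is defined by a multilinear monomial of degree at least $Cn^2$, where $C$ is an absolute constant. Over an infinite field, a single monomial in $n+1$ variables already gives a counterexample, and this number of variables is optimal.
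\end{abstract}
\maketitle

\section{Introduction}

\subsection{Description of results}
Several classical varieties of algebras are defined by a condition on subalgebras with few generators: the alternative algebras (Artin, see~\cite{Zorn}), the power-associative algebras (Albert~\cite{Albert}), and the binary Lie algebras (Gainov~\cite{Gainov}). Each has the form $\V^{(n)}$, the class of algebras whose $n$-generated subalgebras belong to a given variety~$\V$. Such a class is defined by the infinitely many identities of $\V$ in $n$ variables, and the theorems just cited say that, in characteristic zero, finitely many of them suffice. The same has since been proved case by case for other varieties, for example for Leibniz and Zinbiel algebras~\cite{ID,IMS}. For varieties of associative algebras it always holds, by the work of Kemer~\cite{Kemer} and Belov~\cite{Belov}.

This paper answers the general question behind these results: if $\V$ is finitely based, must $\V^{(n)}$ be finitely based? For loops the answer is negative, by Evans and Neumann~\cite{EN} and Kowalski~\cite{Kowalski}. Their examples are power-associativity and diassociativity, which for algebras in characteristic zero are precisely the cases settled positively by Albert and Artin. Many varieties of algebras without a finite basis are known, see the survey~\cite{Drensky}, but we know of no earlier example in characteristic zero of the form $\V^{(n)}$ with $\V$ finitely based. We should add that we have not found the question for algebras printed in this generality.

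We show that the answer is negative for every $n$ and over every field. The variety $\V^{(n)}$ has no finite basis in each of the following cases.
\begin{itemize}
\item $\V$ is defined by $(\cdots((y_1y_2)y_3)\cdots)y_m=0$ with $m\ge 2n^2+3$ (Theorem~\ref{left}). For $n=1$, one can take $m=5$.
\item $\V$ is defined by an arbitrary multilinear monomial of degree at least $20000n^2$ (Theorem~\ref{all}). This includes solvability of large index.
\item The field is infinite, and $\V$ is defined by a suitable monomial in $n+1$ variables (Theorem~\ref{optimal}).
\end{itemize}
The last result cannot be improved, since $\V^{(n)}=\V$ if $\V$ is defined by identities in $n$ variables. In all three cases, the number of identities required grows exponentially with the degree.

The idea is as follows. If the Hilbert series of a free algebra converges at its radius of convergence, then in a typical substitution of large degree only one of the substituted elements is large. An identity in $n$ variables offers $n$ places for that element, while an identity in more variables offers more. Counting tree monomials turns this into a contradiction. Comparing Hilbert series to bound the number of relations goes back to Golod and Shafarevich~\cite{GS}, and the dominance of one large summand is a standard phenomenon in probability~\cite{CNW}. The modules that we study are nonassociative counterparts of tensor products of modules of tensor fields. The latter are Noetherian by a theorem of Feigin, Kanel-Belov and Khoroshkin~\cite{FKK}, whereas ours are not finitely generated.

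\subsection{Outline of the paper}
In Section~\ref{prelim}, we recall varieties and tree monomials, and describe the space of minimal relations of a relatively free algebra. In Section~\ref{growth}, we study substitutions on that space and prove a criterion for the absence of a finite basis. In Section~\ref{examples}, we apply it to the three cases above. Section~\ref{further} lists some questions that our method leaves open.

\section{Varieties and tree monomials}\label{prelim}

An algebra is a vector space over a field $\kk$ with a bilinear product; no unit is assumed. Products without brackets are left-normed, so that $abc=(ab)c$. We fix $n\ge1$ and denote by $A$ the free algebra on $x_1,\dots,x_n$, graded by degree. For power series, $f\preccurlyeq g$ means coefficientwise inequality.

\begin{definition}
A \emph{T-ideal} of $A$ is an ideal stable under all endomorphisms. A subset $S$ \emph{generates} a T-ideal $J$ if $J$ is the ideal generated by all $\varphi(s)$, where $s\in S$ and $\varphi$ is an endomorphism of~$A$.
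\end{definition}

Let $\V$ be a variety, and let $I\subset A$ be the T-ideal of its identities in $x_1,\dots,x_n$. An algebra satisfies all identities from $I$ if and only if its $n$-generated subalgebras are quotients of $A/I$, that is, belong to~$\V$. Thus $\V^{(n)}$ is the variety defined by~$I$.

\begin{proposition}\label{basis}
If $\V^{(n)}$ is finitely based, then $I$ is generated by a finite set.
\end{proposition}

\begin{proof}
A finite basis of $\V^{(n)}$ follows from a finite subset $S\subset I$. Hence, in the free algebra on $x_1,x_2,\dots$, each element of $I$ lies in the ideal generated by the values of elements of $S$. Now set $x_i=0$ for $i>n$.
\end{proof}

\begin{definition}
A graded T-ideal \emph{needs exponentially many generators} if every generating set of homogeneous elements, with $b_d$ elements of degree $d$, satisfies $\limsup b_d^{1/d}>1$.
\end{definition}

Such an ideal is not finitely generated, since the elements of a finite generating set can be replaced by their homogeneous components.

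The algebra $A$ has a basis of \emph{tree monomials}, that is, planar binary trees with leaves labelled by the letters $x_i$. Its Hilbert series is $(1-\sqrt{1-4nt})/2$. We record a vertex by its address, the word in $L,R$ describing the path to it from the root. For a tree $b$, we write $N(b)$ for the set of addresses of its internal vertices, which we call \emph{nodes}.

\begin{definition}
Let $T$ be a planar binary tree with $m\ge2$ leaves. We say that $T$ \emph{occurs} in $b$ at the address $v$ if $vN(T)\subset N(b)$. A tree monomial in which $T$ does not occur is called \emph{normal}. The variety defined by the multilinear monomial of shape $T$ is denoted by $\V_T$.
\end{definition}

For $\V_T$, the ideal $I$ is spanned by the tree monomials in which $T$ occurs, and the normal monomials form a basis of $A/I$. A generating set of $I$ remains one after an extension of scalars. Therefore our results on $\V_T$ need only be proved over infinite fields.

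\emph{From now on, all arguments take place over an infinite field.} All T-ideals are then graded. We assume that $I\subset A_{\ge2}$, and put
\[
F=A/I,\qquad Z=I/(IA+AI).
\]
We denote the Hilbert series of $F$ and $Z$ by $h(t)$ and $z(t)$, and the radius of convergence of $h$ by $\rho$. Since $F$ is a quotient of $A$, we have
\begin{equation}\label{rho}
\rho\ge 1/(4n).
\end{equation}

\begin{proposition}\label{euler}
We have $z=h^2-h+nt$. For the variety $\V_T$, the space $Z$ has a basis of tree monomials in which $T$ occurs at the root and nowhere else; in particular, $z\preccurlyeq h^m$.
\end{proposition}

\begin{proof}
The product identifies $A_{\ge2}$ with $A\otimes A$, and $IA+AI$ with $I\otimes A+A\otimes I$. This gives an exact sequence
\[
0\to Z\to F\otimes F\to F_{\ge2}\to0,
\]
and the formula follows. For $\V_T$, the space $IA+AI$ is spanned by the monomials in which $T$ occurs away from the root. Each basis monomial of $Z$ is thus obtained by grafting $m$ normal monomials onto the leaves of~$T$.
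\end{proof}

\section{Substitutions and growth}\label{growth}

\subsection{Substitution modules}
Endomorphisms of $A$ act on $Z$. If two endomorphisms $\varphi,\varphi'$ agree modulo $I$, then
\[
\varphi(ab)-\varphi'(ab)\in IA+AI\qquad(a,b\in A).
\]
Hence the action on $Z$ factors through the endomorphisms of~$F$.

\begin{definition}
A \emph{substitution module} is a graded subspace $M\subset Z$ stable under all endomorphisms of $F$. It is \emph{generated} by a subset $G$ if it is spanned by the images of elements of $G$ under endomorphisms. Its Hilbert series is denoted by $h_M$.
\end{definition}

If $J\subset I$ is a T-ideal, then its image $M$ in $Z$ is a substitution module. As $JA+AJ$ maps to zero, the image of a generating set of $J$ generates~$M$.

\subsection{An inequality for Hilbert series}
For $a\ge1$, let $d_a=n\dim F_{a+1}$. For $N\ge1$, put
\[
P_N(t)=\prod_{a\le N}(1-t^a)^{-d_a},\qquad Q_N(t)=\prod_{a>N}(1-t^a)^{-d_a}.
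\]

\begin{proposition}\label{inequality}
Suppose that a substitution module $M$ is generated by a graded subspace $G$, with Hilbert series $g$, which is stable under the group $\GL_n$ of linear substitutions. Then, for every $N\ge1$,
\[
h_M\preccurlyeq gP_N+h_M\,(Q_N-1).
\]
\end{proposition}

\begin{proof}
Fix a homogeneous basis of $F_{\ge2}$. Let $E$ be the set of pairs $(i,f)$, where $1\le i\le n$ and $f$ is a basis element. We assign to $(i,f)$ the weight $\deg f-1$, so that there are $d_a$ pairs of weight~$a$. A finitely supported function $c\colon E\to\kk$ defines an endomorphism
\[
u_c\colon x_i\mapsto x_i+\sum_f c_{(i,f)}f .
\]
Its action on $Z$ is polynomial in $c$:
\[
u_c(y)=\sum_\mu c^\mu\,\partial_\mu(y).
\]
Here $\mu$ runs over finite multisets in $E$, the linear operator $\partial_\mu$ raises the degree by the total weight of $\mu$, and $\partial_\varnothing$ is the identity. Since $\kk$ is infinite, each $\partial_\mu$ preserves $M$.

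Call a multiset \emph{light} if all its elements have weight at most $N$, and \emph{heavy} if it is nonempty and all its elements have weight greater than $N$. These are counted by $P_N$ and $Q_N-1$ respectively. It is therefore enough to show that $M$ coincides with its graded subspace
\[
M'=\sum_{\mu\text{ light}}\partial_\mu G+\sum_{\nu\text{ heavy}}\partial_\nu M .
\]

Let $s\in G$ and let $\varphi$ be an endomorphism; we must prove that $\varphi(s)\in M'$. The element $\varphi(s)$ depends polynomially on the coefficients of $\varphi$. By Zariski density, we may assume that the linear part of $\varphi$ is invertible. Then $\varphi=u_c\gamma$ with $\gamma\in\GL_n$. As $\gamma(s)\in G$, we may further assume that $\varphi=u_c$.

Let $c'$ be the restriction of $c$ to the pairs of weight at most $N$, and fix $d>N+1$. The maps $u_c$ and $u_{c'}$ induce automorphisms of the nilpotent algebra $F/F_{>d}$ which agree modulo $F_{>N+1}$. Hence there is a function $c''$, supported in weights greater than $N$, such that $u_c$ and $u_{c''}u_{c'}$ agree modulo $F_{>d}$. The element $y=u_{c'}(s)$ lies in $\sum_{\mu\text{ light}}\partial_\mu G$, and $u_{c''}(y)-y$ lies in $\sum_{\nu\text{ heavy}}\partial_\nu M$. Thus $u_c(s)\in M'+Z_{>d}$. Since $M'$ is graded and $d$ is arbitrarily large, $u_c(s)\in M'$.
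\end{proof}

\subsection{A criterion for the absence of a finite basis}

\begin{definition}
The algebra $F$ is \emph{steep} if $\tau:=h(\rho)$ is finite and $h'(t)\to\infty$ as $t\uparrow\rho$.
\end{definition}

In this case $h$ has integer coefficients and is not a polynomial, so $\rho<1$. Also, $h_M\preccurlyeq z\preccurlyeq h^2$ for every substitution module $M$. Hence $h_M(\rho)$ is finite, and $h_M'/h'$ is bounded on $(0,\rho)$.

\begin{theorem}\label{criterion}
Assume that $F$ is steep. Let $J\subset I$ be a T-ideal with image $M$ in $Z$. Suppose that the limit
\[
\kappa=\lim_{t\uparrow\rho}\frac{h_M'(t)}{h'(t)}
\]
exists and satisfies $\kappa>n\,h_M(\rho)/\rho$. Then $J$ needs exponentially many generators. More precisely, $\limsup b_d^{1/d}\ge1/\rho$ for every generating set of homogeneous elements.
\end{theorem}

\begin{proof}
Suppose that some generating set has $\limsup b_d^{1/d}<1/\rho$. Let $G\subset M$ be the $\GL_n$-module generated by its image. For $s$ of degree $d$, the element $\gamma(s)$ is a form of degree $d$ in the entries of $\gamma$. Therefore
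\[
\dim G_d\le b_d\binom{d+n^2-1}{n^2-1},
\]
and the series $g$ has radius of convergence greater than~$\rho$.

Differentiating the inequality of Proposition~\ref{inequality}, we obtain
\begin{equation}\label{derivative}
h_M'\le (gP_N)'+h_M'\,(Q_N-1)+h_M\,Q_N'\qquad\text{on }(0,\rho).
\end{equation}
The first term on the right is bounded, because $\rho<1$. To treat the last one, put $D_N(t)=\sum_{a>N}d_at^a$. This series differs from $nh(t)/t$ by a polynomial, and
\[
\log Q_N(t)=D_N(t)+\sum_{j\ge2}\frac{D_N(t^j)}{j}.
\]
The sum over $j\ge2$ is analytic for $|t|<\sqrt\rho$. It follows that $Q_N(\rho)$ is finite, and that
\[
\lim_{t\uparrow\rho}\frac{Q_N'(t)}{h'(t)}=\frac n\rho\,Q_N(\rho).
\]
Dividing \eqref{derivative} by $h'$ and letting $t\uparrow\rho$ gives
\[
\kappa\le\kappa\,(Q_N(\rho)-1)+\frac n\rho\,h_M(\rho)\,Q_N(\rho).
\]
The number $Q_N(\rho)$ is the tail of a convergent product, so it tends to $1$ as $N\to\infty$. We conclude that $\kappa\le n\,h_M(\rho)/\rho$, a contradiction.
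\end{proof}

For $J=I$, Proposition~\ref{euler} shows that the limit $\kappa$ exists and equals $2\tau-1$. Together with Proposition~\ref{basis}, this gives a test involving only the Hilbert series of~$F$.

\begin{corollary}
If $F$ is steep and $\rho(2\tau-1)>n(\tau^2-\tau+n\rho)$, then $\V^{(n)}$ is not finitely based.
\end{corollary}

\subsection{Steepness for monomial identities}
We shall use Pringsheim's theorem~\cite[Th.~IV.6]{FS}: a power series with nonnegative coefficients and finite positive radius of convergence $\rho$ is singular at $t=\rho$. The next argument is a standard one for positive polynomial systems, compare~\cite[Sect.~VII.6]{FS}.

\begin{proposition}\label{steep}
Let $\V=\V_T$. If $h$ is bounded on $[0,\rho)$, then $F$ is steep.
\end{proposition}

\begin{proof}
As $h(t)\ge nt$, the radius $\rho$ is finite, and $h(\rho)<\infty$ by monotone convergence. Suppose that $h'$ is bounded.

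Divide the normal monomials into finitely many nonempty classes, according to their sets of nodes with addresses of length at most $m$. The letters form one class. The classes of $b_1$ and $b_2$ determine whether $b_1b_2$ is normal and, if it is, its class. Hence the vector $y(t)$ of generating series of the classes satisfies a system
\[
y=te+\Phi(y).
\]
Here $\Phi$ is a quadratic map with nonnegative coefficients, and $e$ is $n$ times the coordinate vector of the class of letters.

Let $B$ be the Jacobian matrix of $\Phi$ at $y(\rho)$. The vector $y'(\rho)$ is finite and satisfies $y'(\rho)=e+By'(\rho)$, so $\sum_jB^je$ converges. Following a path from a leaf to the root of a normal monomial, we see that each coordinate is positive in some $B^je$. Thus $\sum_jB^jv$ converges for a strictly positive vector $v$. It follows that $B^j\to0$, and so $1-B$ is invertible. By the implicit function theorem, $y$ extends analytically to a neighbourhood of $\rho$. So does $h$, the sum of its coordinates, which contradicts Pringsheim's theorem.
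\end{proof}

\section{Examples}\label{examples}

\subsection{Left nilpotent algebras}\label{leftsection}
Let $m\ge5$, and let $\V$ be defined by the left-normed identity $y_1y_2\cdots y_m=0$. Every tree monomial is uniquely written as $x_ib_1\cdots b_r$, where $r\ge0$ and the $b_j$ are tree monomials. It is normal if and only if $r\le m-2$ and all $b_j$ are normal. It is a basis monomial of $Z$ if and only if $r=m-1$ and all $b_j$ are normal. Therefore
\begin{equation}\label{Zleft}
Z\simeq F_1\otimes F^{\otimes(m-1)},\qquad z=nt\,h^{m-1},
\end{equation}
and
\[
nt=\frac{h}{\phi(h)},\qquad\text{where }\ \phi(u)=1+u+\dots+u^{m-2}.
\]

\begin{proposition}\label{constants}
The algebra $F$ is steep, with $\rho\le1/3$ and $\tau<\frac12+\frac1{m-3}\le1$.
\end{proposition}

\begin{proof}
The function $u/\phi(u)$ tends to zero as $u\to\infty$. So $h$ is bounded on $[0,\rho)$, and Proposition~\ref{steep} applies. Since $\phi(u)\ge1+u+u^2\ge3u$, we have $n\rho\le1/3$.

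As $h'\to\infty$, the derivative of $u/\phi(u)$ vanishes at $\tau$. With $r=m-2$, this says that $\psi(\tau)=1$, where
\[
\psi(u)=\sum_{j=2}^r(j-1)u^j .
\]
Put $u_0=\frac12+\frac1{r-1}$. For $j\ge2$, we have $u_0^j\ge2^{-j}\bigl(1+\frac4{r-1}\bigr)$, and hence
\[
\psi(u_0)\ge\Bigl(1-\frac{r+1}{2^r}\Bigr)\frac{r+3}{r-1}>1 .
\]
The last inequality is equivalent to $(r+1)(r+3)<2^{r+2}$, which holds for $r\ge3$. As $\psi$ is increasing, $\tau<u_0$.
\end{proof}

\begin{theorem}\label{left}
Let $m\ge2n^2+3$. Over any field, the algebras whose $n$-generated subalgebras satisfy $y_1y_2\cdots y_m=0$ form a variety without a finite basis. Its ideal of identities in $n$ variables needs exponentially many generators.
\end{theorem}

\begin{proof}
We apply Theorem~\ref{criterion} with $J=I$. By \eqref{Zleft}, $\kappa=(m-1)z(\rho)/\tau$. By \eqref{rho} and Proposition~\ref{constants},
\[
\frac{n\tau}{\rho}\le4n^2\tau<2(m-3)\Bigl(\frac12+\frac1{m-3}\Bigr)=m-1 .
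\]
Hence $\kappa>n\,z(\rho)/\rho$.
\end{proof}

\begin{example}
The algebras in which every one-generated subalgebra satisfies $(((y_1y_2)y_3)y_4)y_5=0$ cannot be defined by finitely many identities.
\end{example}

\subsection{Arbitrary multilinear monomials}
For a general tree $T$, there is no formula as simple as \eqref{Zleft}, because $T$ may overlap itself in many ways. However, only boundedly many of these overlaps matter.

\begin{theorem}\label{all}
Let $T$ be any planar binary tree with $m\ge20000n^2$ leaves. Over any field, the variety $\V_T^{(n)}$ has no finite basis. Its ideal of identities in $n$ variables needs exponentially many generators.
\end{theorem}

\begin{proof}
By Proposition~\ref{euler}, on $[0,\rho)$ we have
\begin{equation}\label{twosided}
h-h^2\le nt\le h-h^2+h^m .
\end{equation}
If $h(t_1)=3/5$ for some $t_1<\rho$, then $h(t_0)=1/2$ for some $t_0<t_1$. This would give
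\[
1/4\le nt_0<nt_1\le6/25+(3/5)^m<1/4 .
\]
So $h<3/5$ on $[0,\rho)$. By Proposition~\ref{steep}, $F$ is steep, and $\tau\le3/5$.

Fix $t\in(0,\rho)$. Call a tuple $(b_1,\dots,b_m)$ of normal monomials \emph{good} if, after they are grafted onto the leaves of $T$, the tree $T$ occurs at the root only. For $1\le i\le m$, let $\mathbb P_i$ be the probability measure under which $b_1,\dots,b_m$ are independent and
\[
\mathbb P_i(b_i=b)=\frac{\deg(b)\,t^{\deg b-1}}{h'(t)},\qquad
\mathbb P_i(b_l=b)=\frac{t^{\deg b}}{h(t)}\quad(l\ne i).
\]
Since $z$ is the generating series of good tuples,
\begin{equation}\label{prob}
z'=h'\,h^{m-1}\sum_{i=1}^m\mathbb P_i(\text{the tuple is good}).
\end{equation}

For a node $v$ of $T$ other than the root, let $B_v$ be the event that $T$ occurs at $v$ in the grafted tree. The tuple is good exactly when no $B_v$ holds. Let $j(v)\ge1$ be the number of nodes of $T$ whose addresses do not begin with $v$. Then the set $vN(T)\setminus N(T)$ has at least $j(v)$ elements. The event $B_v$ says that each $b_l$ contains at its root a prescribed tree with $j_l\ge0$ nodes, where $\sum_l j_l\ge j(v)$.

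The normal monomials containing at the root a given tree with $j$ nodes have generating series $\preccurlyeq h^{j+1}$. So the condition on $b_l$ has probability at most $h^{j_l}$ for $l\ne i$, and at most $(j_i+1)h^{j_i}$ for $l=i$. The function $\varepsilon(j)=(j+1)(3/5)^j$ decreases for $j\ge1$, and we obtain
\[
\mathbb P_i(B_v)\le\varepsilon(j(v)).
\]

Two distinct nodes with the same value of $j(v)$ have disjoint sets of descendant nodes, each of size $m-1-j(v)$. Hence each value $j<(m-1)/2$ is taken at most once, and
\begin{equation}\label{union}
\sum_{v:\ j(v)\ge10}\varepsilon(j(v))\le\sum_{j\ge10}\varepsilon(j)+m\,\varepsilon\Bigl(\frac{m-1}2\Bigr)<\frac14+\frac14 .
\end{equation}

There remain at most nine nodes $v$ with $j(v)\le9$. For each of them, choose an index $l$ with $j_l>0$, and let $\Lambda$ be the set of chosen indices. Let $\Omega$ be the event that $b_l$ is a letter for all $l\in\Lambda$. It excludes $B_v$ for all these nodes. By \eqref{twosided}, $nt/h\ge1-h\ge2/5$, so $\mathbb P_i(\Omega)\ge(2/5)^9$ for $i\notin\Lambda$. By independence, conditioning on $\Omega$ either leaves the probability of an event $B_v$ unchanged or makes it zero. Thus \eqref{union} yields
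\[
\mathbb P_i(\text{the tuple is good})\ge c:=\tfrac12(2/5)^9\qquad(i\notin\Lambda).
\]

From \eqref{prob} and $z\le h^m$, we get $z'/h'\ge c(m-9)z/h$. We have $z(\rho)>0$, since a tuple of letters is good. Passing to the limit, and using $c>1.3\cdot10^{-4}$ and \eqref{rho}, we find
\[
\frac{\kappa}{z(\rho)}\ge\frac53\,c\,(m-9)>4n^2\ge\frac n\rho .
\]
Theorem~\ref{criterion}, with $J=I$, completes the proof.
\end{proof}

Taking for $T$ the complete binary tree of depth $\ell$, we obtain the following.

\begin{corollary}
If $2^\ell\ge20000n^2$, then the algebras whose $n$-generated subalgebras are solvable of index at most $\ell$ form a variety without a finite basis.
\end{corollary}

\subsection{One identity in $n+1$ variables}
For $a\ge2$, let $\U_a$ be the variety defined by the left-normed monomial
\[
w_a=\underbrace{y_0\cdots y_0}_{a+1}\,\underbrace{y_1\cdots y_1}_{a}\,\cdots\,\underbrace{y_n\cdots y_n}_{a}.
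\]

\begin{theorem}\label{optimal}
Let the field be infinite. For all $a$ sufficiently large in terms of $n$, the variety $\U_a^{(n)}$ has no finite basis. Its ideal of identities in $n$ variables needs exponentially many generators.
\end{theorem}

\begin{proof}
Let $I$, $F$ and $Z$ be as in Section~\ref{leftsection}, with $m=(n+1)a+1$. The T-ideal $J\subset A$ of identities of $\U_a$ is contained in $I$. Its image $M$ in $Z$ is spanned by the values of $w_a$.

A left-normed product of $m$ factors lies in $IA$ if its first factor belongs to $A_{\ge2}$. So, under the isomorphism \eqref{Zleft}, the values of $w_a$ are the tensors
\[
\pi(f_0)\otimes f_0^{\otimes a}\otimes f_1^{\otimes a}\otimes\dots\otimes f_n^{\otimes a}\qquad(f_0,\dots,f_n\in F),
\]
where $\pi\colon F\to F_1$ is the projection. The span of all $f^{\otimes j}$ has a basis of orbit sums, indexed by multisets of $j$ normal monomials. Applying $\pi$ to the first factor kills the orbit sums of multisets without letters, and sends the others to nonzero tensors with disjoint supports. Consequently,
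\[
h_M=(H_{a+1}-K_{a+1})\,H_a^{\,n}.
\]
Here $H_j(t)$ counts the multisets of $j$ normal monomials by total degree, and $K_j(t)$ counts those containing no letter.

We have
\[
\sum_jH_js^j=\exp\Bigl(\sum_{i\ge1}\frac{s^ih(t^i)}{i}\Bigr),
\]
and the same formula holds for the $K_j$ with $h(t)-nt$ in place of $h(t)$. For $i\ge2$, the functions $h(t^i)$ are analytic at $\rho$. Hence, as $t\uparrow\rho$,
\[
H_j'/h'\to H_{j-1}(\rho),\qquad K_j'/h'\to K_{j-1}(\rho).
\]
Put $p_j=H_j(\rho)/\rho^j$ and $q_j=K_j(\rho)/\rho^j$. Then the limit $\kappa$ exists for $M$, and
\begin{equation}\label{ratio}
\frac{\rho\,\kappa}{h_M(\rho)}=\frac{p_a-q_a}{p_{a+1}-q_{a+1}}+n\,\frac{p_{a-1}}{p_a}.
\end{equation}

The numbers $p_j$ and $q_j$ depend on $m$, so we need estimates that are uniform in~$m$. With $b$ running over the normal monomials of degree at least two,
\[
\sum_jq_js^j=\prod_b\bigl(1-s\rho^{\deg b-1}\bigr)^{-1},\qquad
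\sum_jp_js^j=(1-s)^{-n}\sum_jq_js^j .
\]
By Proposition~\ref{constants} and \eqref{rho}, we have $\rho\le1/3$ and $\sum_b\rho^{\deg b-1}\le\tau/\rho\le4n$. Setting $s=2$, and using $-\log(1-x)\le2x$ for $0\le x\le2/3$, we get
\[
q_j\le e^{16n}2^{-j}.
\]
Also, $q:=\sum_jq_j\ge q_0=1$. Therefore, as $j\to\infty$, uniformly in $m$,
\[
p_j=\sum_{i=0}^jq_i\binom{j-i+n-1}{n-1}=q\binom{j+n-1}{n-1}\bigl(1+o(1)\bigr).
\]
It follows that the right-hand side of \eqref{ratio} tends to $n+1$ as $a\to\infty$. For large $a$ it exceeds $n$, and Theorem~\ref{criterion} applies to~$J$.
\end{proof}

\begin{remark}
In \eqref{ratio}, each variable of $w_a$ contributes approximately $1$, while the threshold in Theorem~\ref{criterion} is $n$. In this sense the constant in that theorem is the right one, since an identity in $n$ variables does generate a finitely generated T-ideal of~$A$.
\end{remark}

\section{Further directions}\label{further}

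Our proofs count generators and do not exhibit them. It would be interesting to write down an infinite independent system of identities for one of the varieties above, for instance for $n=1$ and $m=5$.

If $T$ has $m\le n$ leaves, then $\V_T^{(n)}=\V_T$ is finitely based. Our results start at degrees of order $n^2$, and we do not know what happens in between.

The proof of Theorem~\ref{criterion} does not use the planar structure of trees. One may therefore expect similar counterexamples among commutative, anticommutative and pre-Lie algebras, but we have not carried out the required estimates. The method does not reach Lie algebras, because the Hilbert series of a free Lie algebra of rank $n\ge2$ diverges at its radius of convergence. A counterexample among Lie algebras in characteristic zero would give a negative answer to the Specht problem for them, which is listed as open in~\cite{Drensky}.

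\end{document}
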